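\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\II{\mathbb I}
\newcommand\sA{\mathbb A}
\newcommand\sM{\mathbb M}
\newcommand\cF{\mathfrak F}
\newcommand\tcF{\widetilde{\mathfrak F}}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\tcR{\widetilde{\mathcal R}}
\newcommand\cc{\curvearrowright}

\begin{document}
\title{The Bowen--Nevo ergodic theorem\\ without covering lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bowen and Nevo which produces pointwise ergodic
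families on a countable group from an essentially free, weakly mixing action of stable type
$III_1$. The theorem is obtained in full: for regular and for uniform tempered F\o lner
families, in $L^p$ and in $L\log L$.

The simplification lies in the weak type $(1,1)$ maximal inequality. We prove it in the
regular and tempered cases together, by counting twice and applying Markov's inequality
once. There is no greedy or random selection, no induction on scales and no transference.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: ergodic theorems and covering arguments}

Let $\Gamma$ be a countable group and let $\II$ be $\NN$ or $\RR_{>0}$. Probability measures
$\{\zeta_r\}_{r\in\II}$ on $\Gamma$ form a \emph{pointwise ergodic family in $L^p$} if
\[
\zeta_r f(x):=\sum_{\gamma\in\Gamma}\zeta_r(\gamma)f(\gamma x)
\longrightarrow \EE[f|\Gamma](x)\qquad (r\to\infty)
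\]
almost everywhere, whenever $\Gamma\cc(X,\mu)$ is a probability measure preserving (p.m.p.)
action and $f\in L^p(X,\mu)$. Here $\EE[f|\Gamma]$ is the conditional expectation on the
invariant sets. The definition for $L\log L$ is the same. Throughout, probability spaces are
standard and functions are real valued.

\subsubsection{Amenable groups}
For averages over F\o lner sets, the hard step in proving convergence is a maximal
inequality. Wiener \cite{Wi39}, Calder\'on \cite{Ca53} and Tempelman \cite{Te92} obtained it,
under doubling or regularity assumptions, by greedily selecting disjoint translates.
Lindenstrauss \cite{Li01} reached tempered sequences by selecting translates at random, one
scale after another; a concise version of his argument is in \cite[\S4]{NT10}. Weiss
\cite{We03} gave a deterministic selection algorithm. For regular sequences there is also the
tiling proof of Boretsky and Zomback \cite{BZ19}.

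\subsubsection{General countable groups}
Bowen and Nevo \cite{BN13} carried this theory over to p.m.p.\ equivalence relations, and used
it to construct pointwise ergodic families on groups which need not be amenable. They prove
the maximal inequality twice. For regular families they run a measurable Vitali selection
\cite[\S2.4]{BN13}. For tempered families \cite[\S2.5]{BN13} they combine Weiss' one-scale
lemma and his multi-scale algorithm with a transference argument. The latter requires
extending asymptotic invariance to the full group, and a theorem on Borel edge colourings.
Their sequel \cite{BN15} generalizes the passage from the relation to the group, and takes the
maximal inequality as an input.

\subsection{From selecting sets to discarding points}

Suppose that to each point $x$ of a set $E$ is attached a finite set $S(x)$ on which the
average of $|f|$ is large. Let $x$ spread a unit mass evenly over $S(x)$. If no point received
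much mass in total, the maximal inequality would follow at once. To arrange this, call $x$
\emph{crowded} if the sum of $1/|S(z)|$, over all sets $S(z)$ of larger scale which meet
$S(x)$, is large. Temperedness says that this sum is bounded on average, so at most half of
$E$ is crowded. Discard all the crowded points simultaneously. Now every point $y$ receives a
bounded mass, as one sees by looking at the surviving set of least scale which contains $y$.

This argument, written out in \S\ref{sec:max}, replaces both \S2.4 and \S2.5 of \cite{BN13}.

\subsection{Statement of the main result}\label{sec:statement}

Let $\Gamma\cc(B,\nu)$ be a nonsingular action on a probability space. Write
$(\nu\circ g)(A)=\nu(gA)$. The \emph{Maharam extension} is the action on $B\times\RR$ given by
\[
g(b,t)=\big(gb,\,t-c(g,b)\big),\qquad c(g,b)=\log\frac{d\nu\circ g}{d\nu}(b).
\]
It preserves $d\nu(b)\,e^tdt$. (This is the sign convention of \cite{BN15}. The opposite one
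leads to the same theorem, by the substitution $t\mapsto T-t$ below.) Fix $T>0$ and put
$Y=B\times[0,T]$. Let $m$ be the normalized restriction of $d\nu(b)\,e^tdt$ to $Y$, and let
$\cR$ be the restriction to $Y$ of the orbit relation.

\begin{thm}[Bowen--Nevo {\cite[Theorem 1.1]{BN13}}]\label{thm:main}
Assume that $\Gamma\cc(B,\nu)$ is essentially free, weakly mixing and of stable type $III_1$.
Let $\cF=\{\cF_r\}_{r\in\II}$ be an asymptotically invariant Borel family of subset functions
for $(Y,m,\cR)$ which is either regular, or uniform and tempered. For a probability density
$\psi\in L^q(B,\nu)$, $1\le q\le\infty$, set
\[
\zeta^\psi_r(\gamma)=\frac1T\int_0^T\!\!\int_B
\frac{1_{\cF_r(b,t)}(\gamma(b,t))}{|\cF_r(b,t)|}\,\psi(b)\,d\nu(b)\,dt .
\]
Then $\{\zeta_r^\psi\}_{r\in\II}$ is a pointwise ergodic family in $L^p$ whenever $p>1$ and
$\frac1p+\frac1q\le1$. If $q=\infty$, it is also a pointwise ergodic family in $L\log L$.
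\end{thm}

The terms describing $\cF$ are defined in \S\ref{sec:def}; those describing the action are as
follows. It is \emph{essentially free} if almost all stabilizers are trivial. It has
\emph{type $III_1$} if, given $\tau\in\RR$, $\epsilon>0$ and a set $A$ of positive measure,
there are $g\in\Gamma\setminus\{e\}$ and a positive measure set of points $b\in A$ with
$gb\in A$ and $|c(g,b)-\tau|<\epsilon$. It is \emph{weakly mixing} if its product with each
ergodic p.m.p.\ action is ergodic, and it has \emph{stable type $III_1$} if each such product
has type $III_1$.

\subsection{About the proof}

The overall plan, to prove an ergodic theorem on $Y\times X$ and then integrate out $Y$, is
that of Bowen and Nevo. The density argument in \S\ref{sec:dense}, Banach's principle in
\S\ref{sec:completion} and Wiener's truncation in \S\ref{sec:group} are classical, and play
the same roles in \cite{BN13}. We integrate out $Y$ by a single application of dominated
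convergence, which saves a second approximation argument. The ergodicity of the Maharam
extension is a known fact, deduced in \cite{BN13} from \cite[\S8]{FM77}; we include a direct
proof.

The contribution of this paper is the proof of Theorem \ref{thm:maximal}. We know of no
earlier appearance of it, but its ingredients have precedents. Linearizing a maximal operator
goes back to Kolmogorov and Seliverstov. The link between weak type bounds and controlled
overlap is due to C\'ordoba and Fefferman \cite{CF75}; see also \cite{Ca88,HNR26}. Testing a
weak $L^1$ bound on a subset of half the measure is standard in time-frequency analysis
\cite{MS13}. In potential theory, one restricts a measure of finite energy to a set where its
potential is bounded and then applies a maximum principle \cite{Ca67}, and our argument has
the same shape. The closest recent work is that of Langowski, Mirek, Wright and Wr\'obel
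\cite{LMWW26}, who prove the maximal ergodic theorem for one transformation in $L^p$, $p>1$,
by duality and without covering lemmas. They too single out the least scale. They estimate
moments, and remark that an analogue of their method for weak type $(1,1)$ is unclear.

No result of \cite{BN13} is used. Besides basic real analysis, we need the ergodic
decomposition of a p.m.p.\ action and the following measurability facts
\cite[Theorems 18.1, 18.10, 21.10]{Ke95}. The sum of a nonnegative Borel function over the
sections of a Borel set with countable sections is Borel (Lusin--Novikov). If $Y$ is a standard
Borel space and $P\subset Y\times\II$ is Borel, then the projection of $P$ to $Y$ is
universally measurable, and carries a universally measurable function whose graph lies in $P$
(Jankov--von Neumann). This last fact is trivial when $\II=\NN$.

\subsection{Organization of the paper}

Section \ref{sec:relations} treats equivalence relations and contains the main argument.
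Section \ref{sec:group} derives a maximal inequality for actions of $\Gamma$. Section
\ref{sec:III} identifies the limit and proves Theorem \ref{thm:main}.

\section{Ergodic theorems for equivalence relations}\label{sec:relations}

\subsection{Definitions}\label{sec:def}

In this section $(Y,m)$ is any probability space and $\cR$ is a Borel equivalence relation on
it with countable classes $[y]$. We assume that $\cR$ is \emph{p.m.p.}, meaning that
\begin{equation}\label{eq:mtp}
\int\sum_{z\in[y]}K(y,z)\,dm(y)=\int\sum_{y\in[z]}K(y,z)\,dm(z)
\end{equation}
for every Borel $K:\cR\to[0,\infty]$. Then the saturation of a null set is null, and $m$ is
preserved by the \emph{full group}, the group of Borel bijections of $Y$ which map each class
to itself. An orbit relation of a measure preserving action, restricted to a set of finite
measure, satisfies \eqref{eq:mtp}: cut it into graphs of restrictions of group elements.

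A \emph{Borel family of subset functions} $\cF$ assigns a nonempty finite set
$\cF_r(y)\subset[y]$ to each $r\in\II$ and $y\in Y$, so that $\{(r,y,z):z\in\cF_r(y)\}$ is
Borel. Put
\[
\cF_r^{-1}(y)=\{z: y\in\cF_r(z)\},\qquad
\cF_s^{-1}\cF_r(y)=\{x:\cF_s(x)\cap\cF_r(y)\ne\emptyset\}.
\]
The family is called
\begin{enumerate}
\item \emph{asymptotically invariant} if some countable subset $\Phi$ of the full group
generates a group whose orbit through $y$ is $[y]$, and
$|\cF_r(y)\,\triangle\,\phi(\cF_r(y))|/|\cF_r(y)|\to0$ as $r\to\infty$ for each $\phi\in\Phi$;
\item \emph{regular} if $\big|\bigcup_{s\le r}\cF_s^{-1}\cF_r(y)\big|\le C_{reg}|\cF_r(y)|$
for all $r$;
\item \emph{tempered} if $\II=\NN$ and
$\big|\bigcup_{s<r}\cF_s^{-1}\cF_r(y)\big|\le C_t|\cF_r(y)|$ for all $r$;
\item \emph{uniform} if for all $r$ both $|\cF_r(y)|$ and $|\cF_r^{-1}(y)|$ lie in an interval
$[a_r,b_r]$, independent of $y$, with $0<b_r\le C_ua_r$.
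\end{enumerate}
Each condition is required for almost every $y$. We delete a saturated null set and assume
that it holds for every $y$.

Regularity, temperedness and uniformity will be used only through the following lemma.

\begin{lem}\label{lem:CD}
If $\cF$ is regular, or uniform and tempered, then there are $C,D>0$ such that for all
$y\in Y$ and $r\in\II$,
\begin{align}
\Big|\bigcup_{s<r}\cF_s^{-1}\cF_r(y)\Big|&\le C\,|\cF_r(y)|,\label{eq:C}\\
\sum_{z\in\cF_r^{-1}(y)}\frac1{|\cF_r(z)|}&\le D.\label{eq:D}
\end{align}
\end{lem}

\begin{proof}
In the uniform tempered case take $C=C_t$ and $D=C_u$. In the regular case take
$C=D=C_{reg}$. To check \eqref{eq:D}, let $n=|\cF_r^{-1}(y)|$. For each $z\in\cF_r^{-1}(y)$ we
have $\cF_r^{-1}(y)\subset\cF_r^{-1}\cF_r(z)$, so $n\le C_{reg}|\cF_r(z)|$. Thus the sum has
$n<\infty$ terms, each at most $C_{reg}/n$.
\end{proof}

\subsection{Statement of the theorems}

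For a Borel function $f\in L^1(Y,m)$, write $\EE[f|\cR]$ for its conditional expectation on
the saturated sets, and put
\[
\sA_rf(y)=\frac1{|\cF_r(y)|}\sum_{z\in\cF_r(y)}f(z),\qquad \sM f=\sup_{r\in\II}\sA_r|f|.
\]
The function $\sM f$ is measurable, because $\{\sM f>\lambda\}$ is the projection of the Borel
set $\{(y,r):\sA_r|f|(y)>\lambda\}$.

\begin{thm}[Pointwise convergence]\label{thm:pointwise}
If $\cF$ is asymptotically invariant and satisfies \eqref{eq:C} and \eqref{eq:D}, then
$\sA_rf\to\EE[f|\cR]$ almost everywhere for every $f\in L^1(Y,m)$.
\end{thm}

This will follow from the next two statements.

\begin{lem}[Convergence on a dense subspace]\label{lem:dense}
If $\cF$ is asymptotically invariant, then $\sA_rf\to\EE[f|\cR]$ almost everywhere for all $f$
in a dense subspace $\cG\subset L^1(Y,m)$.
\end{lem}

\begin{thm}[Maximal inequality]\label{thm:maximal}
If $\cF$ satisfies \eqref{eq:C} and \eqref{eq:D}, then for all $f\in L^1(Y,m)$ and
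$\lambda>0$,
\[
m\{\sM f>\lambda\}\le\frac{\kappa}{\lambda}\,\|f\|_1,\qquad\text{where }\kappa=4C+2D.
\]
\end{thm}

\subsection{The dense subspace}\label{sec:dense}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $\cG$ be spanned by the bounded $\cR$-invariant functions and the functions
$h-h\circ\phi$, with $h$ bounded and $\phi\in\Phi$. The former are fixed by each $\sA_r$. The
latter have conditional expectation zero, and
\[
|\sA_r(h-h\circ\phi)(y)|\le\sup|h|\cdot
\frac{|\cF_r(y)\,\triangle\,\phi(\cF_r(y))|}{|\cF_r(y)|}\longrightarrow0 .
\]
If $u\in L^\infty$ annihilates $\cG$, then $u\circ\phi^{-1}=u$ almost everywhere for each
$\phi\in\Phi$. Hence $u$ is $\cR$-invariant off a null set, so $u\in\cG$ and
$\int u^2\,dm=0$. By the Hahn--Banach theorem, $\cG$ is dense.
\end{proof}

\subsection{The maximal inequality}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Let $E=\{\sM f>\lambda\}$. Choose a measurable $\rho:E\to\II$ such that
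$\sA_{\rho(x)}|f|(x)>\lambda$ for $x\in E$. After removing a null set from $E$, both $E$ and
$\rho$ are Borel. Write $S(x)=\cF_{\rho(x)}(x)$. For $x,z\in E$, write $x\prec z$ if
$\rho(x)<\rho(z)$ and $S(x)\cap S(z)\neq\emptyset$. Define
\[
k(x)=\sum_{z:\,x\prec z}\frac1{|S(z)|},\qquad Z=\{x\in E: k(x)\le2C\}.
\]

\emph{The set $Z$ is at least half of $E$.} By \eqref{eq:mtp} and \eqref{eq:C},
\[
\int_Ek\,dm=\int_E\frac{|\{x:x\prec z\}|}{|S(z)|}\,dm(z)\le C\,m(E).
\]
So $m(Z)\ge m(E)/2$ by Markov's inequality.

\emph{The sets attached to $Z$ have bounded overlap.} We claim that for every $y\in Y$,
\begin{equation}\label{eq:overlap}
\sum_{z\in Z:\ y\in S(z)}\frac1{|S(z)|}\le2C+D.
\end{equation}
Take any finite nonempty set of the indices $z$ in this sum, and let $x$ be one of them with
$\rho(x)$ least. Those with $\rho(z)=\rho(x)$ contribute at most $D$, by \eqref{eq:D}. All the
others satisfy $x\prec z$, since $y\in S(x)\cap S(z)$, and so they contribute at most
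$k(x)\le2C$. This proves \eqref{eq:overlap}.

Finally, by \eqref{eq:mtp} and \eqref{eq:overlap},
\begin{align*}
\frac\lambda2\,m(E)\le\lambda\,m(Z)
&\le\int_Z\sum_{y\in S(z)}\frac{|f(y)|}{|S(z)|}\,dm(z)\\
&=\int_Y|f(y)|\sum_{z\in Z:\ y\in S(z)}\frac1{|S(z)|}\,dm(y)\le(2C+D)\|f\|_1.\qedhere
\end{align*}
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:pointwise}}\label{sec:completion}

Let $f\in L^1(Y,m)$ and $\Delta=\limsup_{r\to\infty}|\sA_rf-\EE[f|\cR]|$. For any $f'\in\cG$,
Lemma \ref{lem:dense} gives $\Delta\le\sM(f-f')+|\EE[f-f'|\cR]|$ almost everywhere. By Theorem
\ref{thm:maximal} and Markov's inequality,
\[
m\{\Delta>2\lambda\}\le\frac{\kappa+1}{\lambda}\,\|f-f'\|_1\qquad(\lambda>0).
\]
Since $\cG$ is dense, $\Delta=0$ almost everywhere.\qed

\begin{remark}
In the uniform tempered case Theorem \ref{thm:maximal} has constant $4C_t+2C_u$, in place of
the constant $8C_u^4(1+C_tC_u)$ of \cite{BN13}, and it does not need the asymptotic invariance
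assumed there. In the regular case our constant $6C_{reg}$ is worse than their $C_{reg}$. The
constants play no role in Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
Let $(F_n)$ be a tempered F\o lner sequence in a countable group acting freely on $(Y,m)$, and
take $\cF_n(y)=F_ny$. Then \eqref{eq:D} holds with $D=1$, and Theorem \ref{thm:pointwise} is
Lindenstrauss' theorem for this action. An arbitrary p.m.p.\ action is handled by taking its
product with a free one.
\end{remark}

\section{Maximal inequalities for group actions}\label{sec:group}

We return to the notation and hypotheses of Theorem \ref{thm:main}. Deleting an invariant null
set, we assume that $\Gamma$ acts freely on $B$. Let $\Gamma\cc(X,\mu)$ be a p.m.p.\ action,
and let $\tcR$ be the restriction to $Y\times X$ of the orbit relation of the diagonal action
on $(B\times\RR)\times X$. It is p.m.p.\ for $m\times\mu$. Define
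\[
\tcF_r(y,x)=\{(\gamma y,\gamma x):\gamma\in\Gamma,\ \gamma y\in\cF_r(y)\}.
\]
By freeness, the projection to $Y$ maps each $\tcR$-class bijectively onto an $\cR$-class, and
it takes $\tcF_r(y,x)$ to $\cF_r(y)$. The estimates \eqref{eq:C} and \eqref{eq:D} of Lemma
\ref{lem:CD} only count points within a class, so they hold for $\tcF$. Through the same
bijections each $\phi\in\Phi$ lifts to the full group of $\tcR$, and these lifts show that
$\tcF$ is asymptotically invariant. Thus Theorems \ref{thm:pointwise} and \ref{thm:maximal}
apply to $\tcF$. From now on $\sA_r$ and $\sM$ refer to $\tcF$, and a function on $X$ is also
regarded as a function on $Y\times X$.

Let $\sigma$ be the probability measure $T^{-1}\psi(b)\,d\nu(b)\,dt$ on $Y$. Its density with
respect to $m$ is at most $T^{-1}(e^T-1)\psi(b)$, and so belongs to $L^q(Y,m)$. Put
\[
f^*(x)=\int_Y\sM f(y,x)\,d\sigma(y).
\]
By freeness and the definition of $\zeta_r^\psi$,
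\begin{equation}\label{eq:integral}
\zeta_r^\psi f(x)=\int_Y\sA_rf(y,x)\,d\sigma(y).
\end{equation}
This holds for $f\ge0$ by Tonelli's theorem, and hence for general $f$ and all $r$ wherever
$f^*(x)<\infty$.

\begin{prop}\label{prop:dominated}
Suppose that $f\in L^p(X)$ with $p>1$ and $\frac1p+\frac1q\le1$, or that $f\in L\log L(X)$ and
$q=\infty$. Then $f^*\in L^1(X)$.
\end{prop}

\begin{proof}
By H\"older's inequality on $Y\times X$, it is enough to show that $\sM f\in L^p$ in the first
case and $\sM f\in L^1$ in the second. This is clear for $p=\infty$. In general
$\sM f\le\lambda+\sM(f1_{\{|f|>\lambda\}})$, so Theorem \ref{thm:maximal} gives
\[
(m\times\mu)\{\sM f>2\lambda\}\le\frac\kappa\lambda\int_{\{|f|>\lambda\}}|f|\,d\mu .
\]
Integrating against $2^pp\lambda^{p-1}d\lambda$ over $(0,\infty)$, and against $2\,d\lambda$
over $(1,\infty)$, we obtain
\[
\|\sM f\|_p^p\le\frac{2^pp\,\kappa}{p-1}\|f\|_p^p,\qquad
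\|\sM f\|_1\le2+2\kappa\int|f|\log^+|f|\,d\mu.\qedhere
\]
\end{proof}

\section{Ergodic theorems from actions of stable type $III_1$}\label{sec:III}

\subsection{Ergodicity of the Maharam extension}

\begin{lem}\label{lem:ergodic}
Let $\Gamma\cc(W,\omega)$ be ergodic and of type $III_1$. Then the orbit relation of its
Maharam extension, restricted to $W\times[0,T]$, is ergodic.
\end{lem}

\begin{proof}
Let $c$ be the logarithmic Radon--Nikodym cocycle of $W$. Given a saturated Borel set
$E\subset W\times[0,T]$, let $u$ be the indicator function of $\Gamma E\subset W\times\RR$.
It is $\Gamma$-invariant and equals $1_E$ on $W\times[0,T]$, so it suffices to show that $u$
is almost everywhere constant. Fix $\delta>0$ and put
\[
v(w,t)=\int_t^{t+\delta}u(w,s)\,ds .
\]
Then $v$ is $1$-Lipschitz in $t$, and $v(gw,t-c(g,w))=v(w,t)$.

For rational $s,t,a$ and rational $\epsilon>0$, consider
\[
A=\{w: v(w,s)<a\ \text{ and }\ v(w,t)>a+\epsilon\}.
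\]
If $\omega(A)>0$, the type $III_1$ condition with $\tau=t-s$ provides $w\in A$ and
$g\in\Gamma$ with $gw\in A$ and $|t-c(g,w)-s|<\epsilon$. This is impossible, since it gives
\[
a+\epsilon<v(w,t)=v(gw,t-c(g,w))\le v(gw,s)+\epsilon<a+\epsilon .
\]
So all these sets $A$ are null, and $v(w,\cdot)$ is constant for almost every $w$. Taking
$\delta=1/n$ and applying Lebesgue's differentiation theorem, we see that for almost every $w$
the function $u(w,\cdot)$ is almost everywhere equal to a constant. That constant is a
$\Gamma$-invariant function of $w$, and $\Gamma\cc(W,\omega)$ is ergodic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $f$ be a Borel function as in Proposition \ref{prop:dominated}, and suppose first that
$\Gamma\cc(X,\mu)$ is ergodic. By hypothesis $W=B\times X$ is ergodic and of type $III_1$.
Since $\mu$ is invariant, the Maharam extension of $W$ is the diagonal action on
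$(B\times\RR)\times X$. So $\tcR$ is ergodic by Lemma \ref{lem:ergodic}.

By Theorem \ref{thm:pointwise}, Proposition \ref{prop:dominated} and Fubini's theorem, almost
every $x\in X$ has the following two properties:
\begin{enumerate}
\item $\sA_rf(y,x)\to\int f\,d\mu$ for $m$-almost every $y$, hence for $\sigma$-almost every
$y$;
\item the function $\sM f(\cdot,x)$, which dominates every $|\sA_rf(\cdot,x)|$, is
$\sigma$-integrable.
\end{enumerate}
For such $x$, dominated convergence in \eqref{eq:integral}, along an arbitrary sequence
$r_n\to\infty$, gives $\zeta_r^\psi f(x)\to\int f\,d\mu$.

For a general action, let $\mu=\int\mu_\alpha\,d\alpha$ be the ergodic decomposition. For
almost every $\alpha$, the function $f$ satisfies the same integrability hypothesis with
respect to $\mu_\alpha$, and $\EE[f|\Gamma]=\int f\,d\mu_\alpha$ holds $\mu_\alpha$-almost
everywhere. The set of $x$ at which $\zeta_r^\psi f(x)$ does not converge to
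$\EE[f|\Gamma](x)$ is universally measurable, being obtained from projections of Borel subsets
of $X\times\II$ by countable unions and intersections. By the ergodic case it is
$\mu_\alpha$-null for almost every $\alpha$. Therefore it is $\mu$-null.\qed

\end{document}
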